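# Bergman's property and the small index property for all relatively free algebras of infinite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a free algebra of any infinite rank $\kappa$ in any variety of algebras. We prove that $\operatorname{Aut}(F)$ has Bergman's property, has strong cofinality greater than $\kappa$, and has commutator width at most four. We also prove that $F$ has the small index property and, in countable rank, that $\operatorname{Aut}(F)$ has automatic continuity. In particular, Bergman's question on automorphism groups of free groups has a positive answer in every infinite rank and in every variety of groups. All proofs are in ZFC.

## 1. Introduction

A group $G$ has *Bergman's property* if for every generating set $U=U^{-1}$ there is a $k$ such that every element of $G$ is a product of at most $k$ elements of $U$. Bergman [1] proved this for infinite symmetric groups. He asked about other automorphism groups, including those of free groups of infinite rank.

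### Previous results

Tolstykh [13] proved Bergman's property for $\operatorname{Aut}(F)$ when $F$ is

- a free nilpotent group of any infinite rank;
- a free module of infinite rank over a ring for which complements of free rank-one summands of free modules are free;
- a relatively free group of *countably* infinite rank with ample generic automorphisms in the sense of Bryant and Evans [2].

The last case includes the free group of countably infinite rank. By Bryant and Roman'kov [4], it also covers the subvarieties of the nilpotent-by-abelian varieties $\mathfrak N_c\mathfrak A$. Free groups of uncountable rank were left open in [13], and the survey [11] records no later progress on them.

Droste and Göbel [7] proved Bergman's property for the homeomorphism group of the Cantor set, which is the automorphism group of the free Boolean algebra of countably infinite rank. Recently Schneider [12] extended the case of vector spaces to unit groups of purely infinite, regular, right self-injective rings, with uniform bounds.

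The small index property was proved for sets by Dixon, Neumann and Thomas [6]. In countable rank it is known for vector spaces [8], Boolean algebras [15], free groups [2], subvarieties of $\mathfrak N_c\mathfrak A$ [4], and free Lie algebras over countable fields [5]. Tolstykh [14] proved it, for subgroups of index at most the rank, for free nilpotent groups of every infinite rank.

All of these results restrict the variety, and many restrict the rank. We remove both restrictions.

### New results

Algebras have finitary operations, and the language may have any cardinality. Throughout, $F$ is a *relatively free algebra* with an infinite basis $X$. This means that $X$ generates $F$ and that every map $X\to F$ extends to an endomorphism. Put
$$\kappa=|X|,\qquad \Gamma=\operatorname{Aut}(F),\qquad S=\operatorname{Sym}(X)\le\Gamma .$$
A subscript $(E)$ denotes the pointwise stabilizer of $E$.

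**Theorem A.** *If $\Gamma$ is the union of a chain $(W_i)_{i\in I}$ of subsets with $|I|\le\kappa$, then $\Gamma=W_i^{179}$ for some $i$. In particular, $\Gamma$ has Bergman's property, and its cofinality and strong cofinality exceed $\kappa$. Moreover, every countable subset of $\Gamma$ lies in a $4$-generator subgroup.*

Here the *cofinality* is the least size of a chain of proper subgroups with union $\Gamma$. The *strong cofinality* is defined in the same way, using chains of proper inverse-closed subsets in which the square of each member lies in some member.

**Theorem B.** *Let $H\le\Gamma$. Suppose that $|\Gamma:H|\le\kappa$, or that $\kappa=\aleph_0$ and $|\Gamma:H|<2^{\aleph_0}$. Then $H\ge\Gamma_{(E)}$ for some $E\subseteq X$ with $|E|<\kappa$.*

**Theorem C.** *Let $\kappa=\aleph_0$, and give $\Gamma$ the topology of pointwise convergence on the discrete set $F$. Then every homomorphism from $\Gamma$ to a separable topological group is continuous.*

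Call a permutation of $X$ a *shift* if it has $\kappa$ infinite cycles and no finite cycles. The shifts form one conjugacy class of $S$, closed under inversion.

**Theorem D.** *Let $m=4$ if $\kappa=\aleph_0$, and $m=2$ otherwise. Every element of $\Gamma$ can be written as a product of each of the following kinds:*

1. *$m$ commutators;*
2. *$2m$ conjugates of a given shift;*
3. *$4m$ conjugates of a given fixed-point-free involution of $X$;*
4. *$2m$ values of a given nontrivial group word.*

These theorems apply, in every infinite rank, to free groups, free solvable groups, free Burnside groups, free modules over arbitrary rings, polynomial algebras, free associative and Lie algebras, and free lattices. Section 7 extends them to coproducts and to rational function fields.

All four follow from a theorem on simultaneous commutators. We compose maps from right to left and write $[g,\sigma]=g\sigma g^{-1}\sigma^{-1}$. "Countable" includes finite. The word *small* means finite when $\kappa=\aleph_0$, and countable when $\kappa>\aleph_0$. A family $(\alpha_i)_{i\in I}$ in $\Gamma$ is *sparse* if $\{i:\alpha_i x\ne x\}$ is small for every $x\in X$.

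**Theorem E.** *Let $(\alpha_i)_{i\in I}$ be a nonempty sparse family in $\Gamma$ with $\kappa$ common fixed points in $X$. Then there are $g,h\in\Gamma$ and sparse families $(\sigma_i)$, $(\tau_i)$ in $S$ such that*
$$\alpha_i=[g,\sigma_i]\,[h,\tau_i]\qquad\text{for all }i\in I.$$
*If $\kappa>\aleph_0$, the second commutator can be omitted. If $|I|=1$, the permutations can be taken to be shifts.*

The point is that $g$ and $h$ do not depend on $i$. Conjugating a whole family of automorphisms to a perturbed family is also the idea behind the generic-automorphism arguments of Hodges, Hodkinson, Lascar and Shelah, as used in [2, 10, 13]. Here we construct the conjugator directly, so generic automorphisms are not needed.

### Results quoted

Apart from the Baire category theorem, we use only the following facts about $S$. They are needed only in Section 6.

- **(S1)** (Bergman [1]; see also [13, (1.1)].) If $S$ is the union of a chain of at most $\kappa$ inverse-closed subsets, then $S=V^{19}$ for some member $V$.
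- **(S2)** (Galvin [9].) Every countable subset of $S$ lies in a $2$-generator subgroup of $S$.
- **(S3)** (Dixon–Neumann–Thomas [6].) A subgroup of $S$ of index at most $\kappa$, or of index less than $2^{\aleph_0}$ when $\kappa=\aleph_0$, contains $S_{(E)}$ for some $E\subseteq X$ with $|E|<\kappa$.
- **(S4)** (Kechris–Rosendal [10].) If $\kappa=\aleph_0$, every homomorphism from $S$ to a separable topological group is continuous.

## 2. Preliminaries

For $A\subseteq X$, let $\langle A\rangle$ be the subalgebra generated by $A$. We allow $\langle\varnothing\rangle$ to be empty. We use four elementary facts.

- **(F1)** Every element of $\langle A\rangle$ lies in $\langle A_0\rangle$ for some finite $A_0\subseteq A$. A homomorphism on $\langle A\rangle$ is determined by its values on $A$.
- **(F2)** A bijection $A\to A'$ between subsets of $X$ extends to an isomorphism $\langle A\rangle\to\langle A'\rangle$. We denote both by the same letter.
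- **(F3)** For $P\subseteq X$, every $u\in\operatorname{Aut}\langle P\rangle$ extends to an element $\overline u\in\Gamma$ that fixes $X\setminus P$ pointwise.
- **(F4)** Let $C_k$ be pairwise disjoint subsets of $X\setminus P$. If automorphisms $u_k\in\operatorname{Aut}\langle P\cup C_k\rangle$ all extend the same automorphism of $\langle P\rangle$, then they have a common extension to an automorphism of $\langle P\cup\bigcup_k C_k\rangle$.

Fact (F1) holds because the operations are finitary. For (F2)–(F4), define the required map and its intended inverse on basis elements and extend both by freeness. Both composites fix the relevant generators, so the two maps are mutually inverse.

By (F1), if $(P_\xi)$ is a chain of subsets of $X$, then a union of compatible automorphisms of the algebras $\langle P_\xi\rangle$ is an automorphism of $\langle\bigcup_\xi P_\xi\rangle$.

Call $A\subseteq X$ *$\alpha$-closed* if $\alpha\langle A\rangle=\langle A\rangle$. Equivalently, $\alpha^{\pm1}(A)\subseteq\langle A\rangle$. A union of $\alpha$-closed sets is $\alpha$-closed, and so is any set that $\alpha$ fixes pointwise.

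**Lemma 2.1.** *If $(\alpha_i)$ is sparse, then every $x\in X$ lies in a countable set that is $\alpha_i$-closed for all $i$.*

*Proof.* If $A\subseteq X$ is countable, then sparseness shows that $\{\alpha_i^{\pm1}a: i\in I,\ a\in A\}$ is countable. By (F1), this set lies in $\langle A'\rangle$ for some countable $A'\supseteq A$. Start from $\{x\}$, iterate $\omega$ times, and take the union. ∎

In countable rank we use instead the following device, which goes back to Bryant and Roman'kov [3].

**Lemma 2.2.** *Let $\kappa=\aleph_0$ and $Q\subseteq A\subseteq R\subseteq X$, with $R\setminus A$ infinite. Let $\beta\in\Gamma$ satisfy $\beta(Q)\subseteq\langle A\rangle$. Then there is $\theta\in\Gamma$ such that $\theta$ agrees with $\beta$ on $Q$, the set $R$ is $\theta$-closed, and $\theta$ fixes $X\setminus R$ pointwise.*

*Proof.* Both $X\setminus A$ and $R\setminus A$ are countably infinite, so there is a bijection $j:X\to R$ fixing $A$ pointwise. Then $j\beta j^{-1}\in\operatorname{Aut}\langle R\rangle$. Put $\theta=\overline{j\beta j^{-1}}$. For $x\in Q$ we have $\theta x=j\beta x=\beta x$, because $\beta x\in\langle A\rangle$. ∎

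## 3. Automorphisms fixing many basis elements

Let $\Delta$ be the set of elements of $\Gamma$ that fix $\kappa$ elements of $X$. Note that $\Delta=\Delta^{-1}$.

**Proposition 3.1.** $\Gamma=\Delta\Delta$.

*Proof.* Let $\alpha\in\Gamma$.

*Case $\kappa=\aleph_0$.* Write $X=\{x_0,x_1,\dots\}$. With the topology of pointwise convergence, $\Gamma$ is a topological group. By (F1), a compatible metric is given by $d(\beta,\gamma)=2^{-n}$ for $\beta\neq\gamma$, where $n$ is least such that $\beta x_n\ne\gamma x_n$ or $\beta^{-1}x_n\ne\gamma^{-1}x_n$.

This metric is complete. Indeed, a Cauchy sequence and its sequence of inverses are both eventually constant at each element of $F$, and the two limits are mutually inverse endomorphisms.

The set
$$O_k=\{\beta\in\Gamma:\beta x_n=x_n\text{ for some }n\ge k\}$$
is open. It is dense by Lemma 2.2, applied with $Q$ and $A$ finite and with $R$ infinite and coinfinite. Hence $\Delta=\bigcap_kO_k$ is comeagre, and so is $\alpha\Delta$. By Baire's theorem these two sets meet. Thus $\alpha\in\Delta\Delta^{-1}=\Delta\Delta$.

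*Case $\kappa>\aleph_0$.* Well-order $X$ in type $\kappa$. We partition $X$ into nonempty countable sets $B_\xi$ $(\xi<\kappa)$ so that every $P_\xi=\bigcup_{\eta<\xi}B_\eta$ is $\alpha$-closed. At stage $\xi$ we have $|P_\xi|<\kappa$. By Lemma 2.1, choose a countable $\alpha$-closed set $C$ containing the first element of $X\setminus P_\xi$, and put $B_\xi=C\setminus P_\xi$. The $\xi$-th element of $X$ then lies in $P_{\xi+1}$, so the construction exhausts $X$.

Choose $K\subseteq\kappa$ with $|K|=|\kappa\setminus K|=\kappa$. Define compatible automorphisms $\beta_\xi$ of $\langle P_\xi\rangle$, starting with the identity and taking unions at limits. At a successor step, let $\beta_{\xi+1}$ be the restriction to $\langle P_{\xi+1}\rangle$ of
$$\overline{\beta_\xi}\quad\text{if }\xi\in K,\qquad\qquad \alpha\circ\overline{\alpha^{-1}\beta_\xi}\quad\text{if }\xi\notin K.$$
Both maps preserve $\langle P_{\xi+1}\rangle$ and extend $\beta_\xi$.

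The union $\beta\in\Gamma$ fixes $B_\xi$ pointwise for $\xi\in K$ and agrees with $\alpha$ on $B_\xi$ for $\xi\notin K$. Hence both $\beta$ and $\beta^{-1}\alpha$ lie in $\Delta$. ∎

## 4. Layered families

**Definition.** A family $(\alpha_i)_{i\in I}$ in $\Gamma$ is *layered* if there is a partition
$$X=\bigsqcup_{\xi<\kappa}L_\xi,\qquad L_\xi=B_\xi\sqcup T_\xi,$$
with $B_\xi$ nonempty and countable and $T_\xi$ countably infinite, that satisfies the following conditions for every $\xi$. Here $P_\xi=\bigcup_{\eta<\xi}L_\eta$.

- **(L1)** $P_\xi\cup B_\xi$ is $\alpha_i$-closed for every $i$.
- **(L2)** Every $\alpha_i$ fixes $T_\xi$ pointwise.
- **(L3)** The set of $i$ for which $\alpha_i$ moves a point of $B_\xi$ is small.

Each $P_\xi$ is then $\alpha_i$-closed, being a union of $\alpha_i$-closed sets. If $(\alpha_i)$ is layered, so is $(\alpha_i^{-1})$.

**Proposition 4.1.** *If $(\alpha_i)_{i\in I}$ is a nonempty layered family, then there are $g\in\Gamma$ and a sparse family $(\sigma_i)$ in $S$ with $\alpha_i=[g,\sigma_i]$ for all $i$. If $|I|=1$, the permutation is a shift.*

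*Proof.* We choose the $\sigma_i$ so that the automorphisms $\alpha_i\sigma_i$ permute a second basis of $F$ exactly as the $\sigma_i$ permute $X$. The change of basis will be $g$.

*Step 1: the indices relevant to a layer.* We find small sets $D_\xi$ of ordinals, with $\xi\in D_\xi\subseteq\{\eta:\eta\le\xi\}$, such that

- $D_\eta\subseteq D_\xi$ whenever $\eta\in D_\xi$;
- $M_\xi=\bigcup_{\eta\in D_\xi}L_\eta$ is $\alpha_i$-closed for all $i$.

If $\kappa=\aleph_0$, take $D_\xi=\{0,\dots,\xi\}$.

If $\kappa>\aleph_0$, proceed by recursion. By (L1) and (L3), the elements $\alpha_i^{\pm1}b$ with $i\in I$ and $b\in B_\xi$ form a countable subset of $\langle P_\xi\cup B_\xi\rangle$. So they lie in $\langle B_\xi\cup\bigcup_{\eta\in N}L_\eta\rangle$ for some countable set $N$ of ordinals below $\xi$. The set $D_\xi=\{\xi\}\cup\bigcup_{\eta\in N}D_\eta$ has both properties.

Fix $i_0\in I$ and put
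$$J_\xi=\{i_0\}\cup\{i\in I:\alpha_i\text{ moves a point of }M_\xi\}.$$
This set is nonempty, and it is small by (L2) and (L3). Also $J_\eta\subseteq J_\xi$ for $\eta\in D_\xi$.

*Step 2: the permutations.* Let $\Phi$ be the free group on letters $s_i$ $(i\in I)$, and let $\Phi_\xi$ be the subgroup generated by $\{s_i:i\in J_\xi\}$. The sets $(\Phi_\xi\setminus\{1\})\times B_\xi$ and $T_\xi$ are both countably infinite. We may therefore label the elements of $L_\xi$ bijectively by the pairs $(w,b)\in\Phi_\xi\times B_\xi$, in such a way that $(1,b)=b$. Write $B_{\xi,w}=\{w\}\times B_\xi$.

Define $\sigma_i\in S$ on $L_\xi$ by
$$\sigma_i(w,b)=\begin{cases}(s_iw,b)&\text{if }i\in J_\xi,\\ (w,b)&\text{if }i\notin J_\xi.\end{cases}$$
The family $(\sigma_i)$ is sparse because each $J_\xi$ is small. If $I=\{i_0\}$, then each layer is a union of infinite cycles of $\sigma_{i_0}$, so $\sigma_{i_0}$ is a shift.

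Define a homomorphism $\rho:\Phi\to\Gamma$ by $\rho(s_i)=\alpha_i\sigma_i$. Each $\sigma_i$ preserves each layer. Hence $P_\xi$ and $M_\xi$ are $\rho(w)$-closed for all $w\in\Phi$.

For $w\in\Phi_\xi$, the set $P_\xi\cup B_{\xi,w}$ is $\alpha_i$-closed. For $w=1$ this is (L1), and for $w\ne1$ it follows from (L2). Thus, for $i\in J_\xi$, the automorphism $\rho(s_i)$ maps $\langle P_\xi\cup B_{\xi,w}\rangle$ onto $\langle P_\xi\cup B_{\xi,s_iw}\rangle$. Induction on word length gives
$$\rho(w)\langle P_\xi\cup B_\xi\rangle=\langle P_\xi\cup B_{\xi,w}\rangle\qquad(w\in\Phi_\xi).\tag{1}$$

*Step 3: the change of basis.* We construct $g\in\Gamma$ with
$$g(w,b)=\rho(w)\,b\qquad(\xi<\kappa,\ w\in\Phi_\xi,\ b\in B_\xi).\tag{2}$$
It will be the union of compatible automorphisms $g_\xi$ of $\langle P_\xi\rangle$. Start with the identity and take unions at limits.

Suppose $g_\xi$ is given, and let $w\in\Phi_\xi$. Put $u_w=\rho(w)^{-1}g_\xi\in\operatorname{Aut}\langle P_\xi\rangle$. Let $j_w:P_\xi\cup B_{\xi,w}\to P_\xi\cup B_\xi$ be the bijection that fixes $P_\xi$ pointwise and sends $(w,b)$ to $b$. By (F2), (F3) and (1), each arrow in
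$$\langle P_\xi\cup B_{\xi,w}\rangle\xrightarrow{\ j_w\ }\langle P_\xi\cup B_\xi\rangle\xrightarrow{\ \overline{u_w}\ }\langle P_\xi\cup B_\xi\rangle\xrightarrow{\ \rho(w)\ }\langle P_\xi\cup B_{\xi,w}\rangle$$
is an isomorphism. The composite extends $g_\xi$ and sends $(w,b)$ to $\rho(w)b$. By (F4), these composites, for $w\in\Phi_\xi$, have a common extension $g_{\xi+1}\in\operatorname{Aut}\langle P_{\xi+1}\rangle$. This completes the construction of $g$.

*Step 4: verification.* We check that $g\sigma_i x=\alpha_i\sigma_i g x$ for each $x=(w,b)\in L_\xi$.

If $i\in J_\xi$, then by (2),
$$g\sigma_ix=g(s_iw,b)=\rho(s_i)\rho(w)b=\alpha_i\sigma_igx.$$

Suppose $i\notin J_\xi$. Then $\alpha_i$ fixes $M_\xi$ pointwise. So does $\sigma_i$, because $i\notin J_\eta$ for every $\eta\in D_\xi$. Both $x$ and $gx=\rho(w)b$ lie in $\langle M_\xi\rangle$. Hence $g\sigma_ix=gx=\alpha_i\sigma_igx$.

Therefore $g\sigma_ig^{-1}=\alpha_i\sigma_i$, that is, $\alpha_i=[g,\sigma_i]$. ∎

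## 5. Proof of Theorem E

Let $(\alpha_i)$ be sparse, and let $Y\subseteq X$ be a set of $\kappa$ common fixed points. Theorem E follows from Proposition 4.1 and the next two lemmas.

**Lemma 5.1.** *If $\kappa>\aleph_0$, then $(\alpha_i)$ is layered.*

*Proof.* Well-order $X$ in type $\kappa$ and construct the layers recursively. At stage $\xi<\kappa$, the set $P_\xi$ is $\alpha_i$-closed for all $i$, and $|P_\xi|\le|\xi|+\aleph_0<\kappa$.

By Lemma 2.1, choose a countable set $C$ that is $\alpha_i$-closed for all $i$ and contains the first element of $X\setminus P_\xi$. Put $B_\xi=C\setminus P_\xi$, and choose a countably infinite $T_\xi\subseteq Y\setminus(P_\xi\cup B_\xi)$.

Conditions (L1) and (L2) hold by construction. Condition (L3) holds because $B_\xi$ is countable and the family is sparse. As in Proposition 3.1, the layers exhaust $X$. ∎

In countable rank, the smallest closed set containing a given basis element may be all of $X$. We get around this by splitting the family into two.

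**Lemma 5.2.** *If $\kappa=\aleph_0$, there are layered families $(u_i)$ and $(v_i)$ with $\alpha_i=v_iu_i^{-1}$ for all $i$.*

*Proof.* Write $X=\{x_0,x_1,\dots\}$. We construct sets
$$\varnothing=R_0=Q_0\subseteq R_1\subseteq Q_1\subseteq R_2\subseteq Q_2\subseteq\cdots\subseteq X$$
and elements $\theta_{i,n}\in\Gamma$, starting from $\theta_{i,0}=1$, such that for all $n\ge0$:

- **(a)** $Q_n\setminus Y$ is finite and $Y\setminus Q_n$ is infinite;
- **(b)** $x_n\in R_{n+1}$, and both $R_{n+1}\setminus Q_n$ and $Q_{n+1}\setminus R_{n+1}$ are infinite;
- **(c)** $R_n$ is $\theta_{i,n}$-closed, and $\theta_{i,n}$ fixes $X\setminus R_n$ pointwise;
- **(d)** $\theta_{i,n}=1$ for all but finitely many $i$;
- **(e)** $\theta_{i,n+1}$ agrees with $\alpha_i^{(-1)^n}\theta_{i,n}$ on $Q_n$.

Note that (c) makes $Q_n$ a $\theta_{i,n}$-closed set.

Suppose stage $n$ is complete. By (a) and sparseness, there are only finitely many pairs $(i,x)\in I\times Q_n$ with $\alpha_ix\ne x$. So we can add finitely many elements to $Q_n$ to obtain a set $A\ni x_n$ with $\alpha_i^{\pm1}(Q_n)\subseteq\langle A\rangle$ for all $i$. Partition $Y\setminus A$ into three infinite sets $Y_1,Y_2,Y_3$, and put
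$$R_{n+1}=A\cup Y_1,\qquad Q_{n+1}=A\cup Y_1\cup Y_2 .$$
This gives (a) and (b).

Let $\beta_i=\alpha_i^{(-1)^n}\theta_{i,n}$. Then $\beta_i(Q_n)\subseteq\langle A\rangle$. For all but finitely many $i$, the automorphism $\beta_i$ fixes $Q_n$ pointwise, and for these $i$ we put $\theta_{i,n+1}=1$. For each remaining $i$, obtain $\theta_{i,n+1}$ by applying Lemma 2.2 to $\beta_i$ and $Q_n\subseteq A\subseteq R_{n+1}$. This gives (c), (d) and (e), and completes the recursion.

Applying (e) twice shows that $\theta_{i,n+2}$ agrees with $\theta_{i,n}$ on $Q_n$. Since $\bigcup_nQ_n=X$, the unions
$$u_i=\bigcup_k\theta_{i,2k}|_{\langle Q_{2k}\rangle},\qquad v_i=\bigcup_k\theta_{i,2k+1}|_{\langle Q_{2k+1}\rangle}$$
are automorphisms of $F$. Condition (e) for even $n$ gives $v_i=\alpha_iu_i$.

The family $(u_i)$ is layered by
$$B_k=R_{2k+2}\setminus Q_{2k},\qquad T_k=Q_{2k+2}\setminus R_{2k+2}\qquad(k\ge0).$$
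Indeed, these sets are infinite by (b), and $P_k\cup B_k=R_{2k+2}$. On $Q_{2k+2}$ the automorphism $u_i$ agrees with $\theta_{i,2k+2}$. So (c) gives (L1) and (L2), and (d) gives (L3).

In the same way, $(v_i)$ is layered by $B_k=R_{2k+1}\setminus Q_{2k-1}$ and $T_k=Q_{2k+1}\setminus R_{2k+1}$, where $Q_{-1}=\varnothing$. ∎

To prove Theorem E, apply Proposition 4.1 to $(\alpha_i)$ if $\kappa>\aleph_0$, and to each of $(v_i)$ and $(u_i^{-1})$ if $\kappa=\aleph_0$. ∎

## 6. Proofs of Theorems A–D

**Lemma 6.1.** *Let $(\delta_i)_{i\in I}$ be a nonempty family in $\Delta$ with $|I|\le\kappa$. Then there are $g,h\in\Gamma$, elements $\pi_i\in S$, and sparse families $(\sigma_i)$, $(\tau_i)$ in $S$ such that*
$$\delta_i=\pi_i^{-1}[g,\sigma_i][h,\tau_i]\,\pi_i\qquad(i\in I).\tag{3}$$

*Proof.* Partition $X$ into sets $Y$ and $Z_i$ $(i\in I)$, each of size $\kappa$. Since $\delta_i\in\Delta$, the basis elements moved by $\delta_i$ lie in a set $N_i$ with $|N_i|=|X\setminus N_i|=\kappa$. Choose $\pi_i\in S$ with $\pi_i(N_i)=Z_i$.

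Then $\pi_i\delta_i\pi_i^{-1}$ fixes $X\setminus Z_i$ pointwise. These conjugates therefore form a sparse family fixing $Y$ pointwise, and Theorem E applies. ∎

### Proof of Theorem A

Given at most $\kappa$ elements of $\Gamma$, write each as a product of two elements of $\Delta$ by Proposition 3.1. Apply Lemma 6.1 to all the factors at once. This produces $g,h\in\Gamma$ such that all the given elements lie in
$$\Sigma(g,h)=\bigl(S\,g\,S\,g^{-1}\,S\,h\,S\,h^{-1}\bigr)^2S.\tag{4}$$
Together with (S2), this shows that every countable subset of $\Gamma$ lies in a subgroup generated by $g$, $h$ and two permutations.

Now let $\Gamma=\bigcup_{i\in I}W_i$ be as in the theorem. The sets $W_i\cap W_i^{-1}$ also form a chain covering $\Gamma$, and we may discard the members not containing $1$. So assume $1\in W_i=W_i^{-1}$ for all $i$.

Suppose that for every $i$ there is an element $\alpha_i\notin W_i^{179}$. Choose $g,h$ with all $\alpha_i\in\Sigma(g,h)$. By (S1) and the chain condition, there is an $i$ with $S\subseteq W_i^{19}$ and $g,h\in W_i$. The product (4) has nine factors $S$ and eight other factors. Hence
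$$\alpha_i\in W_i^{9\cdot19+8}=W_i^{179},$$
a contradiction.

The statements on cofinalities follow immediately. For Bergman's property, apply the result to the chain $W_n=(U\cup\{1\})^n$, where $U=U^{-1}$ generates $\Gamma$. ∎

### Naming constants

The next two proofs use the following observation. Let $E\subseteq X$ with $|E|<\kappa$, and add the elements of $E$ to the language as constants. Then $F$ becomes a relatively free algebra with basis $X\setminus E$, still of size $\kappa$. The groups $\Gamma$ and $S$ are replaced by $\Gamma_{(E)}$ and $S_{(E)}$. Everything proved so far therefore applies to this pair.

### Proof of Theorem B

By (S3), $H$ contains $S_{(E)}$ for some $E$ with $|E|<\kappa$. Name the elements of $E$ and replace $H$ by $H\cap\Gamma_{(E)}$. This does not increase the index. We may thus assume $S\le H$, and must prove $H=\Gamma$.

Let $\delta\in\Delta$. Apply Lemma 6.1 to the constant family $\delta_i=\delta$ $(i<\kappa)$. The subgroup
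$$S\cap g^{-1}Hg\cap h^{-1}Hh$$
has index at most $|\Gamma:H|^2$ in $S$. By (S3), it contains $S_{(E')}$ for some $E'$ with $|E'|<\kappa$.

By sparseness, the number of $i$ for which $\sigma_i$ or $\tau_i$ moves a point of $E'$ is finite if $\kappa=\aleph_0$, and at most $|E'|+\aleph_0<\kappa$ otherwise. So there is an $i$ with $\sigma_i,\tau_i\in S_{(E')}$. For this $i$, both $g\sigma_ig^{-1}$ and $h\tau_ih^{-1}$ lie in $H$. Since $S\le H$, formula (3) gives $\delta\in H$.

Thus $\Delta\subseteq H$, and $H=\Gamma$ by Proposition 3.1. ∎

### Proof of Theorem C

Let $\varphi:\Gamma\to G$ be a homomorphism to a separable topological group, and let $V$ be a neighbourhood of $1$ in $G$. Choose a neighbourhood $W$ of $1$ with $W^6\subseteq V$. By (S4), there is a finite $E\subseteq X$ with $\varphi(S_{(E)})\subseteq W$. It suffices to prove $\varphi(\Gamma_{(E)})\subseteq V$. After naming the elements of $E$, we may assume $E=\varnothing$, so that $\varphi(S)\subseteq W$.

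Let $\delta\in\Delta$, and apply Lemma 6.1 to the constant family $\delta_i=\delta$ $(i<\omega)$. Sparseness says that $\sigma_i\to1$ and $\tau_i\to1$ in $S$. By (S4), $\varphi(\sigma_i)\to1$ and $\varphi(\tau_i)\to1$. As $g$ and $h$ are fixed,
$$\varphi\bigl([g,\sigma_i][h,\tau_i]\bigr)\longrightarrow1 .$$
Taking $i$ large in (3) gives $\varphi(\delta)\in W^3$. By Proposition 3.1, $\varphi(\Gamma)\subseteq W^6\subseteq V$. ∎

### Proof of Theorem D

Apply Theorem E to one-element families in $\Delta$, and use $\Gamma=\Delta\Delta$. Every element of $\Gamma$ is then a product of $m$ commutators $[g,\sigma]$ with $\sigma$ a shift. This proves (1). Each such commutator equals $(g\sigma g^{-1})\sigma^{-1}$, which proves (2).

Let the infinite dihedral group act freely on $X$ with $\kappa$ orbits. Its two standard generators act as fixed-point-free involutions, and their product acts as a shift. All fixed-point-free involutions are conjugate in $S$, so (3) follows from (2).

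Finally, let $w$ be a nontrivial element of a finitely generated free group, and let that group act freely on $X$ with $\kappa$ orbits. Then $w$ acts as a shift. So every conjugate of a shift is a value of $w$, and (4) follows from (2). ∎

## 7. Two extensions

Bergman suggested looking for his property among automorphism groups of structures assembled from many isomorphic copies of themselves (see [13, §1]). Since our language is arbitrary, the results cover a large class of such structures.

**Corollary 7.1.** *Let $A$ be a finitely generated algebra in a variety, and let $C$ be the coproduct, in that variety, of $\kappa\ge\aleph_0$ copies of $A$. Then $\operatorname{Aut}(C)$ is either trivial or isomorphic to the automorphism group of a relatively free algebra of rank $\kappa$. In particular, it has Bergman's property and commutator width at most four.*

This applies to free products of infinitely many copies of a finitely generated group, and to direct sums of infinitely many copies of a finitely generated module.

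*Proof.* Let $\iota_x:A\to C$ $(x<\kappa)$ be the canonical maps, and put $F=\operatorname{Hom}(A,C)$. For each $n\ge1$ and each homomorphism $t:A\to\coprod_{k=1}^nA$, give $F$ the operation
$$(f_1,\dots,f_n)\longmapsto(f_1\mid\cdots\mid f_n)\circ t,$$
where $(f_1\mid\cdots\mid f_n):\coprod_{k=1}^nA\to C$ is the map induced by the $f_k$.

Let $f\in F$. Since $A$ is finitely generated, the image of $f$ lies in the image of $e=(\iota_{x_1}\mid\cdots\mid\iota_{x_n})$ for some distinct $x_1,\dots,x_n$ with $n\geq 1$. The map $e$ has a left inverse $r$, obtained by sending all other copies of $A$ to the first one. Hence $f=e\circ(rf)$. This shows that the $\iota_x$ generate $F$.

Any family $(f_x)_{x<\kappa}$ in $F$ determines a unique $\psi\in\operatorname{End}(C)$ with $\psi\iota_x=f_x$, and $f\mapsto\psi f$ is an endomorphism of $F$. If two of the $\iota_x$ coincide, it follows that $|F|=1$ and $\operatorname{Aut}(C)$ is trivial. Otherwise $F$ is relatively free on $\{\iota_x\}$, and this correspondence is a monoid isomorphism $\operatorname{End}(C)\cong\operatorname{End}(F)$. ∎

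**Corollary 7.2.** *Let $K$ be a field and $X$ an infinite set of indeterminates. Then Theorems A–E hold for $\Gamma=\operatorname{Aut}(K(X)/K)$.*

*Proof.* Freeness entered Sections 2–6 only through (F1)–(F4) and the naming of constants. Read $\langle A\rangle$ as $K(A)$, and take all maps to be $K$-homomorphisms. Facts (F1)–(F3) are clear. Fact (F4) holds because $K(P\cup\bigcup_kC_k)$ is the fraction field of the tensor product over $K(P)$ of the fields $K(P\cup C_k)$. Naming the elements of $E$ amounts to replacing $K$ by $K(E)$. ∎
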